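\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\crit}{\beta_{\mathrm{c}}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}


\begin{document}
\title{Colour symmetry breaking and mixing of the Glauber dynamics for the Potts spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field Potts spin glass with $n$ vertices and a large number $q$ of colours. We show that colour symmetry breaks at a single critical inverse temperature $\crit$, which answers a question of Kim for all large $q$. The transition is of first order, and $\crit=\rho^{-1}\log q+O(1)$, where $\rho$ is the largest weight per vertex of a set in a complete graph with Gaussian weights. Symmetry was previously known to be preserved only up to order $\sqrt{\log q}$. We show that $\crit$ is also a sharp threshold for the Glauber dynamics started from a random colouring: the dynamics mixes in $O(n^2)$ steps below $\crit$ and needs exponentially many steps just above it. The upper bound comes from a criterion for general signed couplings. This criterion gives rapid mixing from every start if the coupling matrix has norm at most $(1-\varepsilon)\log q$ and its small principal submatrices have small norm.
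\end{abstract}

\section{Introduction}

The Potts spin glass was introduced by Elderfield and Sherrington~\cite{ES} as an extension of the Sherrington--Kirkpatrick (SK) model to more than two states. In physics it is a standard example of a discontinuous glass transition~\cite{GKS}. In combinatorics it is the Gaussian counterpart of the problem of cutting a random graph into $q$ parts. Panchenko~\cite{Pan} proved a variational formula for its free energy, but it is hard to read even the basic features of the phase diagram from that formula.

\medskip
\noindent
{\bf Potts spin glass.}\
Give each ordered pair $(i,j)$ of vertices in $V=[n]$ an independent standard Gaussian weight $g_{ij}$. A \emph{configuration} $\sigma$ assigns one of $q$ colours to each vertex, and has energy
\[
H(\sigma)=\frac1{\sqrt n}\sum_{i,j\in V}g_{ij}\,\one\{\sigma_i=\sigma_j\}.
\]
At inverse temperature $\beta\ge0$, the Gibbs distribution gives $\sigma$ probability proportional to $e^{\beta H(\sigma)}$.

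\medskip
\noindent
{\bf Colour symmetry.}\
The energy does not change when the colours are permuted, so one might expect each colour to be used on about $n/q$ vertices. Bates and Sohn~\cite{BS} studied the model restricted to such balanced configurations, and suggested that the restriction never changes the free energy. Mourrat~\cite{Mou} showed that it can do so when $q\ge58$. In that case colour symmetry is said to be \emph{broken}. Kim~\cite{Kim} proved that symmetry is preserved at high temperature, and asked whether there is a critical value of $\beta$ up to which it is preserved and beyond which it is always broken. This is not automatic, since the difference between the two free energies is not known to be monotone in $\beta$.

\medskip
\noindent
{\bf Glauber dynamics.}\
The simplest way to sample from the Gibbs distribution is to recolour one random vertex at a time. The general mixing criteria for signed couplings require the norm of the coupling matrix to be below a constant, however many colours there are. Yet more colours should help, because a vertex needs a local field of about $\log q$ before one colour can outweigh all the others. In this paper we show that $\log q$ is the right scale both for symmetry breaking and for mixing.

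\subsection{Definitions}

We write $\ell=\log q$ and $\Omega=[q]^V$. For $\sigma\in\Omega$, let $S_c=S_c(\sigma)$ be the set of vertices of colour $c$, and let $n_c=|S_c|$. For $a>0$ put
\[
\Omega_a=\{\sigma\in\Omega:\ n_c\le an\text{ for all }c\in[q]\}.
\]
If $q$ divides $n$ then $\Omega_{1/q}$ is the set of balanced configurations.

A \emph{coupling matrix} is a real symmetric $n\times n$ matrix $J$ with zero diagonal. Its Gibbs distribution is
\[
\pi(\sigma)\propto\exp\Big(\sum_{i<j}J_{ij}\one\{\sigma_i=\sigma_j\}\Big).
\]
We write $|z|$ for the Euclidean norm of a vector, $\|J\|$ for the operator norm, and $J[S]$ for the principal submatrix indexed by $S$. Set
\[
\|J\|_\alpha=\max\{\|J[S]\|:\ |S|\le\alpha n\}.
\]
The \emph{local field} of colour $c$ at vertex $i$ is $\varphi_i^c=\sum_{j\in S_c}J_{ij}$. One step of the \emph{Glauber dynamics} is as follows:
\begin{itemize}
\item pick $i\in V$ uniformly at random;
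\item give $i$ the colour $c$ with probability proportional to $\exp(\varphi_i^c)$.
\end{itemize}
Let $P$ be the transition matrix, and define
\[
\tau_x=\min\{t:\ \|P^t(x,\cdot)-\pi\|_{TV}\le1/4\},\qquad \tau=\max_{x\in\Omega}\tau_x.
\]

The Potts spin glass is the case $J_{ij}=\beta(g_{ij}+g_{ji})/\sqrt n$ for $i\ne j$. For $A\subseteq\Omega$ let $Z(A)=\sum_{\sigma\in A}e^{\beta H(\sigma)}$. The limits
\[
F(\beta)=\lim_{n\to\infty}\frac1n\E\log Z(\Omega),\qquad
F^{\bal}(\beta)=\lim_{n\to\infty,\ q\mid n}\frac1n\E\log Z(\Omega_{1/q})
\]
exist~\cite{Pan,BS}. Colour symmetry is \emph{preserved} at $\beta$ if $F(\beta)=F^{\bal}(\beta)$, and is \emph{broken} otherwise. At $\beta=\infty$ we compare the maxima of $H/n$ over $\Omega$ and $\Omega_{1/q}$ instead. Put
\[
F_0(\beta)=\log q+\frac{\beta^2(q-1)}{2q^2}.
\]
Finally, define the \emph{weight} of a set $S\subseteq V$, and the largest weight per vertex, by
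\[
w(S)=\frac1{\sqrt n}\sum_{i,j\in S}g_{ij},\qquad \rho_n=\max_{S\neq\emptyset}\frac{w(S)}{|S|}.
\]
Note that $H(\sigma)=\sum_c w(S_c)$. Asymptotic notation refers to $n\to\infty$ with $q$ and $\beta$ fixed, unless we say otherwise. An event concerning the weights $g_{ij}$ holds \emph{a.a.s.}\ if its probability tends to~$1$.

\subsection{Results}

Our first theorem answers Kim's question when $q$ is large, and locates the critical point to within an additive constant.

\begin{theorem}\label{th:main1}
The limit $\rho=\lim_{n\to\infty}\E\rho_n$ exists and lies in $[1/6,6/5]$. There are absolute constants $q_0$, $C$ and $b>0$ such that for each $q\ge q_0$ there is a number $\crit=\crit(q)$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] For $\beta\le\crit$ colour symmetry is preserved and $F(\beta)=F_0(\beta)$. For every $\beta\in(\crit,\infty]$ colour symmetry is broken.
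\item[{\rm(ii)}] We have $|\rho\crit-\log q|\le C$.
\item[{\rm(iii)}] The right derivative of $F$ at $\crit$ exceeds the left derivative by at least $b/60$.
\item[{\rm(iv)}] If $\beta<\crit$ and $\varepsilon>0$, then a.a.s.\ $\pi(\Omega\setminus\Omega_{1/q+\varepsilon})$ is exponentially small in $n$. If $\crit<\beta<\infty$, then a.a.s.\ $\pi(\Omega_b)$ is exponentially small in $n$.
\end{enumerate}
\end{theorem}

Thus at $\crit$ the largest colour class jumps from a $1/q$ fraction of the vertices to a fraction that does not depend on $q$. Theorem~\ref{th:main1} is proved in Section~\ref{se:transition}, using the bounds of Section~\ref{se:extremal}.

Next we show that the same point governs the Glauber dynamics. A uniformly random configuration lies in $\Omega_{48/q}$ with probability tending to $1$, so parts (i) and (ii) below apply to a random start.

\begin{theorem}\label{th:main2}
There are absolute constants $q_0$ and $\eta,\omega>0$ such that, for fixed $q\ge q_0$ and $\beta$, the Glauber dynamics of the Potts spin glass a.a.s.\ satisfies the following.
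\begin{enumerate}
\item[{\rm(i)}] If $\beta<\crit$, then $\tau_x\le45\,n^2\log q$ for every $x\in\Omega_{48/q}$.
\item[{\rm(ii)}] If $\crit<\beta\le\omega\sqrt{q/\log q}$, then $\tau_x$ is exponentially large in $n$ for every $x\in\Omega_{48/q}$.
\item[{\rm(iii)}] If $\beta\le\frac13\log q$, then $\tau\le5n^2\log q$.
\item[{\rm(iv)}] If $(1-\eta)\crit\le\beta\le\omega\sqrt{q/\log q}$, then $\tau$ is exponentially large in $n$.
\end{enumerate}
In particular, for $(1-\eta)\crit\le\beta<\crit$ the dynamics mixes rapidly from a random start but slowly from the worst start.
\end{theorem}

The proof of Theorem~\ref{th:main2} is completed at the end of Section~\ref{se:slow}. Our analysis of the dynamics uses the randomness of $J$ only through two norms, and so it also gives a result for general couplings.

\begin{theorem}\label{th:main3}
Let $\varepsilon\in(0,1)$, $q\ge q_0(\varepsilon)$ and $n\ge n_0(q,\varepsilon)$. If a coupling matrix $J$ satisfies
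\[
\|J\|\le(1-\varepsilon)\log q\qquad\text{and}\qquad \|J\|_{192/(\varepsilon q)}\le\tfrac1{100},
\]
then $\tau\le5n^2\log q$.
\end{theorem}

Theorem~\ref{th:main3} is proved in Section~\ref{se:GD}. The corresponding result for nearly balanced starts is Theorem~\ref{th:phase}, which allows $\|J\|$ to be of order $\sqrt q$.

\subsection{Comparison with related results}

Kim~\cite{Kim} proved that symmetry is preserved for all $q\ge3$ when $\beta$ is below an explicit threshold of order $\sqrt{\log q}$. That threshold is inherited from the ferromagnetic mean-field Potts model, which appears in the first moment of $Z(\Omega)$. We go further by taking the first moment over the small colour classes only, and bounding the weight of each large class directly. In the other direction, Mourrat~\cite{Mou} gave a lower bound on $F$ that is linear in $\beta$ with slope independent of $q$. For large $q$ this shows that symmetry is broken at some constant multiple of $\log q$. Kim also proved breaking at zero temperature for $q\ge56$. Related work treats the model with an added ferromagnetic interaction~\cite{Chen} and its fluctuations at high temperature~\cite{DK}.

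Spectral conditions for rapid mixing were developed by Bauerschmidt and Bodineau~\cite{BB}, Eldan, Koehler and Zeitouni~\cite{EKZ}, and Anari, Koehler and Vuong~\cite{AKV}. These conditions hold uniformly over external fields. A field can confine every vertex to the same two colours, so no such condition can allow $\|J\|$ to grow with $q$. A spectral gap has recently been announced for the whole high-temperature phase of the SK model~\cite{OAI}, but we know of no earlier mixing result for the Potts spin glass in which $\beta$ grows with $q$. A hypothesis on small principal submatrices was used by Bandeira, El Alaoui and R\"odder~\cite{BER} for Ising models in a strong field. Here the number of colours takes the place of the field.

The factor $1-\varepsilon$ in Theorem~\ref{th:main3} cannot be replaced by $1+\varepsilon$. Take $J_{ij}=B/n$ for all $i\ne j$, so that $\|J\|\le B$ and $\|J\|_\alpha\le B\alpha$. Cuff \textit{et al.}~\cite{Cuff} showed that this model mixes exponentially slowly when $B$ exceeds the spinodal point, which is asymptotic to $\log q$ as $q\to\infty$.

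Our constant $q_0$ is large and we have not tried to optimise it. We do not answer Kim's question for small $q$, and we do not determine the exact threshold for mixing from the worst start.

\section{Upper bounds on the mixing time}\label{se:rapid}

Under the hypotheses of this section the Glauber dynamics may have bottlenecks, caused by large colour classes. We therefore first study a \emph{confined} model in which large classes are penalised. Section~\ref{se:criterion} gives a criterion for a spectral gap, and Section~\ref{se:confined} verifies it for the confined model. In Section~\ref{se:GD} we show that the penalty is almost never felt, and transfer the result to the original dynamics. Gaussian couplings are treated in Section~\ref{se:gaussian}.

\subsection{A criterion for the spectral gap}\label{se:criterion}

Fix $\theta\ge0$ and an integer $M\ge0$. Define $U$ by $U(0)=0$ and $U(k+1)-U(k)=\theta(k-M)_+$. Let $\nu$ be the distribution on $\Omega$ proportional to
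\[
W(\sigma)=\exp\Big(\sum_{i<j}J_{ij}\one\{\sigma_i=\sigma_j\}-\sum_cU(n_c)\Big).
\]
When $\theta=0$ we have $\nu=\pi$. Put
\[
r_i^c=\exp\big(\varphi_i^c-\theta(|S_c\setminus\{i\}|-M)_+\big),\qquad R_i=\sum_cr_i^c,\qquad p_i^c=r_i^c/R_i.
\]
None of these depends on $\sigma_i$, and $p_i^c$ is the conditional probability under $\nu$ that $i$ has colour $c$, given the other colours. We write $\E_i$, $\Var_i$ and $\Cov_i$ for moments under this conditional distribution. For each configuration and each colour $c$, let $K^c$ be the matrix with zero diagonal and
\[
K^c_{ij}=\exp\big(J_{ij}-\theta\one\{n_c\ge M\}\big)-1\qquad(i\ne j).
\]

The proof of the next lemma uses the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}. We apply it to the chain with the unnormalised rates $r_i^c$, for which there are no error terms. These rates can be very large, but we can return to the usual Dirichlet form by solving a Poisson equation. See~\cite{Boban} for another recent use of this equation with the Bochner method.

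\begin{lemma}\label{le:bochner}
Let $0\le\kappa<1/2$. Suppose that for every $\sigma\in\Omega$, $c\in[q]$ and $z\in\R^V$,
\[
\sum_{i,j}K^c_{ij}\sqrt{p_i^cp_j^c}\;z_iz_j\le\kappa|z|^2.
\]
Then $(1-2\kappa)\Var_\nu f\le\sum_i\E_\nu[\Var_if]$ for all $f:\Omega\to\R$.
\end{lemma}

\begin{proof}
All expectations are with respect to $\nu$. For $h:\Omega\to\R$ define
\[
u_i^c=r_i^c\big(h(\sigma^{i\to c})-h(\sigma)\big),\qquad
\LL_ih=\sum_cu_i^c=R_i(\E_ih-h),\qquad \LL=\sum_i\LL_i,
\]
where $\sigma^{i\to c}$ is $\sigma$ with $i$ recoloured $c$. Let $A=\sum_i\E[R_i^2\Var_ih]$. Since $R_i$ does not depend on $\sigma_i$,
\begin{equation}\label{eq:diag}
\sum_i\E[(\LL_ih)^2]=A,\qquad \sum_{i,c}\E\big[(u_i^c)^2/p_i^c\big]=2A.
\end{equation}

Now fix $i\ne j$ and the colours of all other vertices. Let $m_c$ be the number of other vertices with colour $c$. Regard $W$ and $h$ as functions of $(\sigma_i,\sigma_j)$. Then
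\[
W(c,d)=W_0\,s_i^c\,s_j^d\,\Gamma(c,d),
\]
where $W_0$ is a constant, $s_i^c$ and $s_j^d$ are the values of $r_i^c$ and $r_j^d$ computed with both $i$ and $j$ deleted, and
\[
\Gamma(c,d)=\begin{cases}\exp(J_{ij}-\theta\one\{m_c\ge M\})&\text{if }c=d,\\ 1&\text{otherwise.}\end{cases}
\]
At $(\sigma_i,\sigma_j)=(c',d')$ we have $r_i^c=s_i^c\Gamma(c,d')$ and $r_j^d=s_j^d\Gamma(c',d)$. Therefore the quantity
\[
W(c',d')\,r_i^cr_j^d\,\Gamma(c,d)=W_0\,s_i^cs_i^{c'}s_j^ds_j^{d'}\,\Gamma(c,d)\Gamma(c,d')\Gamma(c',d)\Gamma(c',d')
\]
is unchanged by swapping $c$ with $c'$, and by swapping $d$ with $d'$. The average of
\[
\big(h(c,d')-h(c',d')\big)\big(h(c',d)-h(c',d')\big)
\]
over the four symmetries generated by these swaps is
\[
\tfrac14\big(h(c,d)-h(c,d')-h(c',d)+h(c',d')\big)^2\ge0.
\]
Summing over $c,c',d,d'$ and the other colours gives $\E\sum_{c,d}\Gamma(c,d)u_i^cu_j^d\ge0$.

The product $u_i^cu_j^c$ vanishes if $i$ or $j$ has colour $c$, and otherwise $m_c=n_c$. Hence
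\[
\E[\LL_ih\,\LL_jh]\ge-\sum_c\E[K^c_{ij}u_i^cu_j^c].
\]
Sum this over $i\ne j$ and apply the hypothesis with $z_i=u_i^c/\sqrt{p_i^c}$. By (\ref{eq:diag}) we obtain
\begin{equation}\label{eq:bochner}
\E[(\LL h)^2]\ge(1-2\kappa)A.
\end{equation}

We have $-\E[f\LL h]=\sum_i\E[R_i\Cov_i(f,h)]$. So $\LL$ is self-adjoint on $L^2(\nu)$, and its kernel consists of the constants. Given $f$ with $\E f=0$, choose $h$ with $-\LL h=f$. By the Cauchy--Schwarz inequality and (\ref{eq:bochner}),
\[
\E f^2=\sum_i\E[R_i\Cov_i(f,h)]\le\Big(\sum_i\E[\Var_if]\Big)^{1/2}\Big(\frac{\E f^2}{1-2\kappa}\Big)^{1/2},
\]
and the lemma follows.
\end{proof}

\subsection{The confined dynamics}\label{se:confined}

In this subsection and the next we assume that, for some $a$,
\begin{equation}\label{eq:cond}
\frac{64}q\le a\le\frac13,\qquad \|J\|\le\frac{\sqrt q}{100},\qquad \|J\|_{3a}\le\frac1{100},
\end{equation}
and that $n$ is sufficiently large in terms of $q$. Take $M=\lfloor an\rfloor$. The \emph{original} model has $\theta=0$ and the \emph{confined} model has $\theta=1/10$. The confined dynamics recolours a uniformly random vertex $i$ according to the probabilities $p_i^c$ of the confined model. From any state in $\Omega_a$ it has the same transition probabilities as the Glauber dynamics.

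We first show that each colour is likely at only a few vertices.

\begin{lemma}\label{le:few}
Let $\sigma\in\Omega$ and $c\in[q]$.
\begin{enumerate}
\item[{\rm(i)}] In both models, $p_i^c\le(2e/q)\,r_i^c$ for all but at most $n/q$ vertices $i$.
\item[{\rm(ii)}] Suppose that $n_c\le2an$, or that the model is the confined one. Then there is a set $T$ with $|T|\le an/2$ such that $p_i^c\le15/q$ for all $i\notin T$. Moreover $\sum_ip_i^c\le an/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of colours $d$ with $n_d\le M$, and let $S=\bigcup_{d\in\mathcal A}S_d$. Fewer than $1/a$ colours lie outside $\mathcal A$, so $|\mathcal A|\ge q/2$. Put $\psi=J\one_S/|\mathcal A|$. By convexity,
\[
R_i\ge\sum_{d\in\mathcal A}\exp(\varphi_i^d)\ge\frac q2\exp(\psi_i).
\]
Also $|\psi|^2\le4\|J\|^2n/q^2\le n/q$. Thus $T_0=\{i:\psi_i<-1\}$ has at most $n/q$ elements, which proves (i).

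Suppose that $n_c\le2an$, and let $T_1=\{i:\varphi_i^c>1\}$. If $|T_1|\ge an/4$, choose $T'\subseteq T_1$ of size $\lceil an/4\rceil$. Then $|T'\cup S_c|\le3an$, so
\[
\frac{an}4\le\sum_{i\in T'}(\varphi_i^c)^2\le\|J\|_{3a}^2\cdot2an,
\]
contradicting (\ref{eq:cond}). Hence $|T_1|<an/4$, and $r_i^c\le e$ outside $T_1$.

If instead $n_c>2an$ and $\theta=1/10$, then every vertex satisfies
\[
r_i^c\le\exp\big(\|J\|\sqrt n-(an-1)/10\big)\le1,
\]
and we take $T_1=\emptyset$.

In both cases put $T=T_0\cup T_1$. Then $|T|\le n/q+an/4$, and $p_i^c\le2e^2/q\le15/q$ outside $T$. Finally, $\sum_ip_i^c\le16n/q+an/4\le an/2$.
\end{proof}

\begin{proposition}\label{pr:gap}
The transition matrix $\widetilde P$ of the confined dynamics has spectral gap at least $1/(2n)$. For $x\in\Omega_a$ and $t\ge0$,
\[
\|\widetilde P^t(x,\cdot)-\nu\|_{TV}\le\exp\Big(\frac{n(\ell+\|J\|)}2-\frac t{2n}\Big).
\]
\end{proposition}

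\begin{proof}
We check the hypothesis of Lemma~\ref{le:bochner} with $\kappa=1/4$. Fix $\sigma$ and $c$. Let $D$ be the diagonal matrix with entries $p_i^c$, and take $T$ from Lemma~\ref{le:few}. Let $Q_{ij}=e^{J_{ij}}-1-J_{ij}$. Since $|J_{ij}|\le\|J\|_{3a}\le1$, we have $0\le Q_{ij}\le J_{ij}^2$. With $s=\theta\one\{n_c\ge M\}$,
\[
K^c=e^{-s}(J+Q)+(1-e^{-s})(I-\one\one^{\mathsf T}).
\]

We bound the three parts in turn. Splitting the rows and columns according to $T$ gives
\[
\|D^{1/2}JD^{1/2}\|\le\|J[T]\|+2\sqrt{15/q}\,\|J\|\le0.09.
\]
The matrix $D^{1/2}QD^{1/2}$ is symmetric, and is similar to the nonnegative matrix $QD$. Its norm is therefore at most the largest row sum of $QD$. The $i$th row sum is at most
\[
\sum_jJ_{ij}^2p_j^c\le\|J[T\cup\{i\}]\|^2+\frac{15}q\|J\|^2\le0.01.
\]
Lastly, $1-e^{-s}\le0.1$ and every eigenvalue of $D^{1/2}(I-\one\one^{\mathsf T})D^{1/2}$ is at most $1$. So the largest eigenvalue of $D^{1/2}K^cD^{1/2}$ is at most $0.2$, and the bound on the gap follows.

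The operator $\widetilde P=n^{-1}\sum_i\E_i$ is an average of orthogonal projections, so its eigenvalues are nonnegative. The standard spectral bound~\cite[Chapter~12]{LP} now gives
\[
\|\widetilde P^t(x,\cdot)-\nu\|_{TV}\le\nu(x)^{-1/2}e^{-t/(2n)}.
\]
Every configuration has $W\le e^{\|J\|n/2}$, and $W(x)\ge e^{-\|J\|n/2}$ for $x\in\Omega_a$. Hence $\nu(x)\ge q^{-n}e^{-\|J\|n}$.
\end{proof}

\subsection{Glauber dynamics}\label{se:GD}

The size of a colour class is controlled by the following drift estimate.

\begin{lemma}\label{le:drift}
Let $(X_t)$ be the original or the confined dynamics, started from a fixed state, and let $\gamma\in(0,1]$. Suppose that $\sum_ip_i^c\le n_c-\gamma n$ in every configuration with $n_c\ge3an/5$. Then, with $\zeta=\gamma/2$,
\[
\E\,e^{\zeta n_c(X_t)}\le e^{\zeta n_c(X_0)-\zeta^2t}+3\zeta^{-2}e^{3\zeta an/5}.
\]
\end{lemma}

\begin{proof}
In one step $n_c$ changes by some $\xi\in\{-1,0,1\}$, whose conditional mean is $(\sum_ip_i^c-n_c)/n$. If $n_c\ge3an/5$, then the conditional mean of $e^{\zeta\xi}$ is at most $1-\zeta\gamma+\zeta^2=1-\zeta^2$. Otherwise $e^{\zeta n_c}$ is at most $3e^{3\zeta an/5}$ after the step. Thus
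\[
\E\,e^{\zeta n_c(X_{t+1})}\le(1-\zeta^2)\,\E\,e^{\zeta n_c(X_t)}+3e^{3\zeta an/5},
\]
and we iterate.
\end{proof}

\begin{theorem}\label{th:phase}
Suppose that (\ref{eq:cond}) holds and that $n\ge n_0(q)$. Put $\varepsilon_n=e^{-a^2n/100}$, and let $x\in\Omega_{3a/4}$. The Glauber dynamics started from $x$ leaves $\Omega_a$ within $t$ steps with probability at most $t\varepsilon_n$, and
\[
\|P^t(x,\cdot)-\pi(\,\cdot\mid\Omega_a)\|_{TV}\le\exp\Big(\frac{n(\ell+\|J\|)}2-\frac t{2n}\Big)+(t+1)\varepsilon_n.
\]
In particular, this distance is $o(1)$ for $t=\lceil2n^2(\ell+\|J\|)\rceil$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:few}(ii), the confined dynamics $(\widetilde X_t)$ satisfies the hypothesis of Lemma~\ref{le:drift} for every colour, with $\gamma=a/10$. Start it from $x$. For every $t$, Markov's inequality gives
\[
\Prob(\widetilde X_t\notin\Omega_a)\le q(1+3\zeta^{-2})e^{-\zeta an/4}\le\varepsilon_n,
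\]
where $\zeta=a/20$. Letting $t\to\infty$ shows that $\nu(\Omega\setminus\Omega_a)\le\varepsilon_n$.

The two dynamics can be coupled so that they agree up to and including their first exit from $\Omega_a$. This proves the first claim, and shows that $\|P^t(x,\cdot)-\widetilde P^t(x,\cdot)\|_{TV}\le t\varepsilon_n$. The penalty vanishes on $\Omega_a$, so $\nu(\,\cdot\mid\Omega_a)=\pi(\,\cdot\mid\Omega_a)$, and this distribution is within $\varepsilon_n$ of $\nu$. Now apply Proposition~\ref{pr:gap}.
\end{proof}

When $\|J\|$ is below $\log q$, large classes shrink even without the penalty. This lets us handle an arbitrary start.

\begin{proof}[Proof of Theorem~\ref{th:main3}]
Let $a=64/(\varepsilon q)$ and $L=\log(q/2e)$. Take $q$ large enough that (\ref{eq:cond}) holds, $L\ge2$ and $L^2\ge(1-\varepsilon)\ell^2$. Then $\|J\|^2\le(1-\varepsilon)L^2$.

We claim that the original dynamics satisfies the hypothesis of Lemma~\ref{le:drift} with $\gamma=\varepsilon a/10$. For $3an/5\le n_c\le2an$ this follows from Lemma~\ref{le:few}(ii). Suppose that $n_c>2an$. Since $e^s/s^2$ is increasing for $s\ge2$, every real $s$ satisfies
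\[
\min\{1,e^{s-L}\}\le e^{2-L}+s^2/L^2.
\]
Also $e^{2-L}\le41/q$ and $\sum_i(\varphi_i^c)^2\le\|J\|^2n_c$. By Lemma~\ref{le:few}(i),
\[
\sum_ip_i^c\le\frac{42n}q+(1-\varepsilon)n_c\le n_c-\frac{86n}q\le n_c-\gamma n,
\]
as claimed.

Let $\zeta=\gamma/2$. For any starting state and any $t\ge t_0=\lceil n/\zeta\rceil$, Lemma~\ref{le:drift} gives
\[
\Prob(X_t\notin\Omega_{3a/4})\le q\big(1+3\zeta^{-2}e^{3\zeta an/5}\big)e^{-3\zeta an/4}=o(1).
\]
Letting $t\to\infty$ shows that $\pi(\Omega_a)=1-o(1)$. Run the chain for $t_0$ steps and then apply Theorem~\ref{th:phase}. After a total of $t_0+\lceil4n^2\ell\rceil\le5n^2\ell$ steps, the distance to $\pi$ is $o(1)$.
\end{proof}

\subsection{Gaussian couplings}\label{se:gaussian}

\begin{lemma}\label{le:norms}
Fix $\beta>0$ and $\alpha\in(0,1]$. A.a.s.\ the coupling matrix of the Potts spin glass satisfies
\[
\|J\|\le(2\sqrt2+o(1))\beta\qquad\text{and}\qquad\|J\|_\alpha\le16\beta\sqrt{\alpha\log(e/\alpha)}.
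\]
\end{lemma}

\begin{proof}
The first bound is the convergence of the norm of a Wigner matrix~\cite[Theorem~2.1.22]{AGZ}, since the entries of $J$ have variance $2\beta^2/n$.

For the second, let $G=(g_{ij})$ and $s=2\sqrt{\alpha n\log(e/\alpha)}$. A $k\times k$ matrix of independent standard Gaussians has norm greater than $2\sqrt k+s$ with probability at most $e^{-s^2/2}$; see~\cite[Theorem~II.13]{DS}. There are at most $(e/\alpha)^{\alpha n}$ sets $S$ with $|S|\le\alpha n$, so a.a.s.\ all of them satisfy $\|G[S]\|\le2s$. Symmetrising and deleting the diagonal each at most double the norm. Hence $\|J[S]\|\le8\beta s/\sqrt n$.
\end{proof}

Put $\omega=10^{-5}$. Lemma~\ref{le:norms} with $\alpha=192/q$ shows that, for $q\ge192$,
\begin{equation}\label{eq:gausscond}
\text{if }\beta\le\omega\sqrt{q/\ell},\text{ then a.a.s.\ (\ref{eq:cond}) holds with }a=64/q.
\end{equation}

\section{A Gaussian extremal problem}\label{se:extremal}

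In this section we bound the partition function of the spin glass in terms of $\rho_n$. From now on $q$ is larger than a suitable absolute constant.

The argument runs as follows. A vertex in a small colour class has about $q$ choices of colour and gains very little energy. A vertex in a large class loses this factor of $q$, and gains a factor of at most $e^{\beta\rho_n}$ on average. So large classes should appear when $e^{\beta\rho_n}$ reaches $q$. The same comparison, between $q$ and the largest weight per vertex, was used for the ferromagnetic model by Bordewich, Greenhill and Patel~\cite{BGP}.

We use the Gaussian concentration inequality~\cite[Theorem~5.6]{BLM}: if $f$ is a $\Lambda$-Lipschitz function of $(g_{ij})$, then $\Prob(|f-\E f|>s)\le2e^{-s^2/(2\Lambda^2)}$. The functions $\rho_n$, $\max_Sw(S)$ and $\log Z(A)$, for fixed nonempty $A$, have Lipschitz constants at most $1/\sqrt n$, $\sqrt n$ and $\beta\sqrt n$ respectively. In particular, $\rho_n$ and $n^{-1}\log Z(A)$ are a.a.s.\ within $o(1)$ of their means.

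Fix an absolute constant $b\in(0,1/4)$ with $2b\log(e/2b)<1/1800$.

\begin{lemma}\label{le:dense}
A.a.s.\ the following hold.
\begin{enumerate}
\item[{\rm(i)}] Every set $S$ satisfies $|w(S)|\le6|S|/5$.
\item[{\rm(ii)}] Every set $S$ with $|S|\le2bn$ satisfies $w(S)\le|S|/30$.
\item[{\rm(iii)}] Some set $S$ satisfies $w(S)\ge n/6$.
\end{enumerate}
Consequently $1/6\le\rho_n\le6/5$, and any set attaining $\rho_n$ has more than $2bn$ vertices.
\end{lemma}

\begin{proof}
For $S\ne\emptyset$, the variable $w(S)/|S|$ is a centred Gaussian with variance $1/n$. Part (i) follows from a union bound, since $(6/5)^2/2>\log2$. So does (ii), since there are at most $(e/2b)^{2bn}$ sets to consider.

For (iii), let $A$ consist of the first $\lfloor n/2\rfloor$ vertices. For $j\notin A$ put $z_j=n^{-1/2}\sum_{i\in A}(g_{ij}+g_{ji})$, and let $B=\{j\notin A:z_j>0\}$. Then
\[
w(A\cup B)=w(A)+w(B)+\sum_{j\notin A}(z_j)_+.
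\]
The set $B$ is independent of the weights inside $V\setminus A$, so $w(A)$ and $w(B)$ have mean zero. Each $z_j$ has variance $1-o(1)$. Hence $\E\max_Sw(S)\ge(1-o(1))\,n/(2\sqrt{2\pi})$. As $2\sqrt{2\pi}<6$, concentration completes the proof.
\end{proof}

We begin with a lower bound on the partition function.

\begin{lemma}\label{le:lower}
A.a.s., for every $S\subseteq V$, the set $A=\{\sigma:S_1(\sigma)=S\}$ contains a configuration with $H(\sigma)\ge w(S)-2n/q$, and
\[
\frac1n\log Z(A)\ge\ell+\frac{\beta w(S)-\ell|S|}n-\frac{2(\beta+1)}q.
\]
\end{lemma}

\begin{proof}
The average of $H$ over $A$ is
\[
w(S)+\frac{w(V\setminus S)}{q-1}+\frac{q-2}{q-1}\cdot\frac1{\sqrt n}\sum_{i\notin S}g_{ii}.
\]
A.a.s.\ $\sum_i|g_{ii}|\le n$, so by Lemma~\ref{le:dense}(i) this average is at least $w(S)-2n/q$. Now apply Jensen's inequality, using $|A|=(q-1)^{n-|S|}$ and $\log(q-1)\ge\ell-2/q$.
\end{proof}

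For the remaining estimates let $\chi(s)=s\log s-s+1\ge0$. Since $\chi(1)=\chi'(1)=0$ and $\chi''(s)=1/s$, for $s\ge0$ and $m>0$ we have
\begin{equation}\label{eq:chi}
m\,\chi(s/m)\ge\frac{(s-m)^2}{2\max\{s,m\}}.
\end{equation}
As in~\cite{Kim}, we use the centred energy
\[
\overline H(\sigma)=H(\sigma)-\frac{w(V)}q=\frac1{\sqrt n}\sum_{i,j}g_{ij}\Big(\one\{\sigma_i=\sigma_j\}-\frac1q\Big).
\]
The correction $w(V)/q$ does not depend on $\sigma$, has mean zero, and is a.a.s.\ $o(n)$.

The next lemma is the second moment calculation of~\cite{Kim}. We include a short proof for the range that we need.

\begin{lemma}\label{le:balanced}
If $\beta^2\le q/2$, then $F^{\bal}(\beta)=F_0(\beta)$.
\end{lemma}

\begin{proof}
Suppose that $q$ divides $n$, and let $Y=\sum_{\sigma\in\Omega_{1/q}}e^{\beta\overline H(\sigma)}$. For balanced $\sigma,\sigma'$ put $N_{cd}=|S_c(\sigma)\cap S_d(\sigma')|/n$. Then
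\[
\Cov\big(\overline H(\sigma),\overline H(\sigma')\big)=n\sum_{c,d}(N_{cd}-q^{-2})^2.
\]
Taking $\sigma=\sigma'$ gives $\E Y=e^{nF_0(\beta)}n^{O(1)}$.

Now choose $\sigma$ and $\sigma'$ independently and uniformly from $\Omega_{1/q}$. There are $n^{O(1)}$ possible matrices $N$, and each has probability at most
\[
n^{O(1)}\exp\Big(-n\sum_{c,d}q^{-2}\chi(q^2N_{cd})\Big)\le n^{O(1)}\exp\Big(-\frac{qn}2\sum_{c,d}(N_{cd}-q^{-2})^2\Big),
\]
by (\ref{eq:chi}) and the bound $N_{cd}\le1/q$. It follows that $\E Y^2\le n^{O(1)}(\E Y)^2$. By the Paley--Zygmund inequality, $Y\ge\frac12\E Y$ with probability at least $n^{-O(1)}$. Since $\log Y$ is $\beta\sqrt n$-Lipschitz, concentration gives $\E\log Y\ge\log\E Y-o(n)$. Jensen's inequality gives the reverse bound, and $\E\log Y=\E\log Z(\Omega_{1/q})$.
\end{proof}

The \emph{profile} of a configuration is the vector $y=(n_1/n,\ldots,n_q/n)$. Let $\Omega(y)$ be the set of configurations with profile $y$, and define
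\[
y_{\max}=\max_cy_c,\qquad \Delta(y)=\sum_c(y_c-1/q)^2,\qquad I(y)=\sum_c\frac{\chi(qy_c)}q.
\]
There are at most $(n+1)^q$ profiles, and the usual entropy bound reads
\begin{equation}\label{eq:count}
|\Omega(y)|\le e^{n(\ell-I(y))}.
\end{equation}
Put $\delta=1/(450\ell^2)$ and $C_1=1+\log(e/2b)$. Since $q$ is large, $1/q<\delta<b$. We now state the main result of this section.

\begin{theorem}\label{th:upper}
Fix $\beta\le15\ell$, and write $f(y)=n^{-1}\log Z(\Omega(y))$. A.a.s.\ the following hold for all profiles $y$, with error terms uniform in $y$.
\begin{enumerate}
\item[{\rm(i)}] If $y_{\max}\le\delta$, then $f(y)\le F_0(\beta)-\Delta(y)+o(1)$.
\item[{\rm(ii)}] If $\delta<y_{\max}\le2b$, then $f(y)\le\ell-y_{\max}\,\ell/4+o(1)$.
\item[{\rm(iii)}] If $y_{\max}>\delta$ and $\beta\rho_n\le\ell-C_1$, then $f(y)\le\ell+o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a colour $c$ \emph{small} if $y_c\le\delta$, and \emph{large} otherwise. By (\ref{eq:chi}), each small colour satisfies
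\begin{equation}\label{eq:small}
\frac{\chi(qy_c)}q\ge225\,\ell^2(y_c-1/q)^2\ge\beta^2(y_c-1/q)^2.
\end{equation}

For (i), note that for $\sigma\in\Omega(y)$,
\[
\Var\overline H(\sigma)=n\Big(\frac{q-1}{q^2}+\Big(1-\frac2q\Big)\Delta(y)\Big).
\]
All colours are small, so (\ref{eq:count}) and (\ref{eq:small}) give
\[
\frac1n\log\E\sum_{\sigma\in\Omega(y)}e^{\beta\overline H(\sigma)}\le F_0(\beta)-I(y)+\frac{\beta^2}2\Delta(y)\le F_0(\beta)-\Delta(y).
\]
Markov's inequality and a union bound over the profiles prove (i).

For (ii) and (iii) we take the first moment of the small classes only. Let
\[
Y(y)=\sum_{\sigma\in\Omega(y)}\exp\Big(\beta\sum_{c\text{ small}}w(S_c)\Big).
\]
Disjoint sets have independent weights, so
\[
\frac1n\log\E Y(y)\le\ell-I(y)+\frac{\beta^2}2\sum_{c\text{ small}}y_c^2.
\]
For a small colour, (\ref{eq:small}) gives $\frac12\beta^2y_c^2\le\chi(qy_c)/q+\beta^2/q^2$. For a large colour we use $\chi(qy_c)/q\ge y_c\log(qy_c/e)$. By Markov's inequality again, a.a.s.\ every profile satisfies
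\[
\frac1n\log Y(y)\le\ell+\frac{\beta^2}q-\sum_{c\text{ large}}y_c\log(qy_c/e)+o(1).
\]

Let $m_c=1/30$ if $y_c\le2b$, and let $m_c=\rho_n$ otherwise. By Lemma~\ref{le:dense}, a.a.s.\ $w(S_c)\le m_cy_cn$ for all $y$, all $\sigma\in\Omega(y)$ and all $c$. Hence
\begin{equation}\label{eq:master}
f(y)\le\ell+\frac{\beta^2}q+\sum_{c\text{ large}}y_c\big(\beta m_c-\ell+\log(e/y_c)\big)+o(1).
\end{equation}
If $\delta<y_c\le2b$, then the bracket in (\ref{eq:master}) is at most $-\ell/2+\log(e/\delta)\le-\ell/3$. Since $\beta^2/q\le\delta\ell/12$, this proves (ii). If $y_c>2b$ and $\beta\rho_n\le\ell-C_1$, then the bracket is at most $-1$. So under the hypotheses of (iii) the sum in (\ref{eq:master}) is at most $-\delta$, and $\beta^2/q\le\delta$.
\end{proof}

\section{The phase transition}\label{se:transition}

Write $\Omega^+=\Omega\setminus\Omega_b$ for the set of configurations with a class of more than $bn$ vertices, and let
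\[
F_n^+(\beta)=\frac1n\E\log Z(\Omega^+).
\]
Suppose that $\beta\le15\ell$. Lemma~\ref{le:balanced} gives $F(\beta)\ge F^{\bal}(\beta)=F_0(\beta)$. By parts (i) and (ii) of Theorem~\ref{th:upper}, a.a.s.
\begin{equation}\label{eq:disordered}
\frac1n\log Z(\Omega_b)\le F_0(\beta)+o(1).
\end{equation}
Together with concentration, this shows that
\begin{equation}\label{eq:ordered}
F(\beta)>F_0(\beta)\quad\text{implies}\quad F_n^+(\beta)\to F(\beta).
\end{equation}

The set $\Omega^+$ has much less entropy than $\Omega$. By convexity, its free energy must therefore be rising steeply wherever it catches up with $F_0$. This is why there is only one transition.

\begin{lemma}\label{le:crossing}
Let $0<\beta<\beta'\le15\ell$. If $\limsup_nF_n^+(\beta)\ge F_0(\beta)$, then
\[
F(\beta')\ge F_0(\beta')+\frac b{60}(\beta'-\beta).
\]
\end{lemma}

\begin{proof}
A profile with $y_{\max}>b$ has $I(y)\ge b\log(qb/e)\ge b\ell/2$. By (\ref{eq:count}),
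\begin{equation}\label{eq:zero}
F_n^+(0)\le\ell-b\ell/2+o(1).
\end{equation}
Along a subsequence we have $F_n^+(\beta)\ge F_0(\beta)-o(1)\ge\ell-o(1)$. Since $F_n^+$ is convex, along that subsequence
\[
\frac{F_n^+(\beta')-F_n^+(\beta)}{\beta'-\beta}\ge\frac{F_n^+(\beta)-F_n^+(0)}\beta\ge\frac b{30}-o(1).
\]
Hence $F(\beta')\ge F_0(\beta)+b(\beta'-\beta)/30$. The derivative of $F_0$ on $[0,15\ell]$ is at most $15\ell/q\le b/60$, and the lemma follows.
\end{proof}

At lower temperatures a crude estimate is enough.

\begin{lemma}\label{le:cold}
Colour symmetry is broken for every $\beta\in[15\ell,\infty]$. For finite $\beta\ge15\ell$, a.a.s.\ $\pi(\Omega_b)\le e^{-\beta n/25}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:dense}(ii), a.a.s.\ $H\le n/30$ on $\Omega_b$, which contains all balanced configurations. By Lemmas~\ref{le:dense}(iii) and~\ref{le:lower}, a.a.s.\ some configuration has $H\ge n/6-2n/q\ge n/7$. This settles the case $\beta=\infty$. For finite $\beta\ge15\ell$ we obtain
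\[
Z(\Omega_b)\le q^ne^{\beta n/30}\le e^{\beta n/10}\qquad\text{and}\qquad Z(\Omega)\ge e^{\beta n/7}.
\]
This bounds $\pi(\Omega_b)$, and by concentration $F^{\bal}(\beta)\le\beta/10<\beta/7\le F(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main1}]
Define
\[
\crit=\inf\{\beta\in[0,15\ell]:\ F(\beta)>F_0(\beta)\}.
\]

We first prove (ii), which will also show that this set is nonempty. Let $\rho$ be any limit point of $\E\rho_n$. By Lemma~\ref{le:dense} and concentration, $1/6\le\rho\le6/5$, and $\rho_n\to\rho$ in probability along a subsequence. Recall that $n^{-1}\log Z(\Omega)\to F(\beta)$ in probability along the whole sequence.

If $\beta\rho<\ell-C_1$, then parts (i) and (iii) of Theorem~\ref{th:upper} give $F(\beta)\le F_0(\beta)$. On the other hand, let $\beta=(\ell+1)/\rho\le7\ell$, and apply Lemma~\ref{le:lower} to a set attaining $\rho_n$. This set has more than $2bn$ vertices, so
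\[
F(\beta)\ge\ell+2b-\frac{2(\beta+1)}q>F_0(\beta).
\]
Therefore
\begin{equation}\label{eq:location}
\ell-C_1\le\rho\crit\le\ell+1.
\end{equation}
This holds for every limit point $\rho$ and every $q$ above an absolute constant. Letting $q\to\infty$ shows that there is only one limit point. So $\E\rho_n$ converges and (ii) holds.

The function $F$ is finite and convex, so $F=F_0=F^{\bal}$ on $[0,\crit]$. There is a sequence $\beta_k\downarrow\crit$ with $F(\beta_k)>F_0(\beta_k)$. By (\ref{eq:ordered}), Lemma~\ref{le:crossing} applies at each $\beta_k$. Letting $k\to\infty$ gives
\begin{equation}\label{eq:jump}
F(\beta)\ge F_0(\beta)+\frac b{60}(\beta-\crit)\qquad\text{for }\crit<\beta\le15\ell.
\end{equation}
This proves (iii). With Lemmas~\ref{le:balanced} and~\ref{le:cold} it also proves (i).

For (iv), the case $\beta>\crit$ follows from (\ref{eq:disordered}), (\ref{eq:jump}) and Lemma~\ref{le:cold}. Now let $\beta<\crit$. We have $\limsup_nF_n^+(\beta)<F_0(\beta)$. For $\beta=0$ this follows from (\ref{eq:zero}), and for $\beta>0$ Lemma~\ref{le:crossing} would otherwise give $F>F_0$ at a point below $\crit$. Since a.a.s.\ $Z(\Omega)\ge e^{n(F_0(\beta)-o(1))}$, it follows that a.a.s.\ $\pi(\Omega^+)$ is exponentially small. Every other configuration outside $\Omega_{1/q+\varepsilon}$ has either $\delta<y_{\max}\le b$, or $y_{\max}\le\delta$ and $\Delta(y)\ge\varepsilon^2$. By Theorem~\ref{th:upper}, these configurations also have exponentially small total probability.
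\end{proof}

\section{Slow mixing}\label{se:slow}

Theorem~\ref{th:phase} shows that the dynamics takes a long time to create a large colour class. We now show that it can also take a long time to destroy one, even slightly below $\crit$. We use the usual bottleneck argument~\cite[Chapter~7]{LP}, applied to the configurations whose largest class has about $bn$ vertices. Put $\eta=b/10$.

\begin{lemma}\label{le:trap}
Fix $\beta$ with $(1-\eta)\crit\le\beta\le15\ell$. A.a.s., for every $t$ there is a configuration $x\in\Omega^+$ with
\[
P^t(x,\Omega_b)\le t\,e^{-b\ell n/9}.
\]
\end{lemma}

\begin{proof}
Let $\partial$ be the set of configurations whose largest class has exactly $\lfloor bn\rfloor+1$ vertices. By Theorem~\ref{th:upper}(ii), a.a.s.
\[
\frac1n\log Z(\partial)\le\ell-\frac{b\ell}4+o(1).
\]
By (\ref{eq:location}) we have $\beta\rho\ge\ell-b\ell/9$. Apply Lemma~\ref{le:lower} to a set attaining $\rho_n$. This set has more than $2bn$ vertices, so a.a.s.
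\[
\frac1n\log Z(\Omega^+)\ge\ell-\frac{b\ell}9-\frac{2(\beta+1)}q-o(1)\ge\ell-\frac{b\ell}8.
\]
Hence $\pi(\partial)/\pi(\Omega^+)\le e^{-b\ell n/9}$.

Start the chain from $\pi(\,\cdot\mid\Omega^+)$. By stationarity of $\pi$, its distribution at every time is pointwise at most $\pi/\pi(\Omega^+)$. Class sizes change by at most one in each step, so the chain can reach $\Omega_b$ by time $t$ only if it visits $\partial$ at one of the times $0,\ldots,t-1$. This has probability at most $t\,e^{-b\ell n/9}$. Some starting state does at least as well as the average.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{th:main2}]
Let $a=64/q$, so that $\Omega_{3a/4}=\Omega_{48/q}$. Take $q$ large enough that $a\le b$ and $15\ell\le\omega\sqrt{q/\ell}$. By (\ref{eq:gausscond}), Theorem~\ref{th:phase} a.a.s.\ applies in each of (i), (ii) and (iv).

(i) Here $\beta<\crit\le7\ell$, so a.a.s.\ $\|J\|\le21\ell$ by Lemma~\ref{le:norms}. By Theorem~\ref{th:phase}, the chain started from any $x\in\Omega_{48/q}$ is within $o(1)$ of $\pi(\,\cdot\mid\Omega_a)$ after some $t\le45n^2\ell$ steps. By Theorem~\ref{th:main1}(iv), $\pi(\Omega_a)=1-o(1)$.

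(ii) By Theorem~\ref{th:phase}, the chain started from any $x\in\Omega_{48/q}$ stays in $\Omega_a\subseteq\Omega_b$ for $e^{a^2n/200}$ steps with probability $1-o(1)$. But $\pi(\Omega_b)=o(1)$, by Theorem~\ref{th:main1}(iv).

(iii) Since $2\sqrt2/3<19/20$, Lemma~\ref{le:norms} shows that a.a.s.\ $\|J\|\le19\ell/20$. It also gives $\|J\|_{3840/q}\le1/100$ when $q$ is large. Apply Theorem~\ref{th:main3} with $\varepsilon=1/20$.

(iv) For $\beta>\crit$ this follows from (ii). Otherwise let $t=\lfloor e^{a^2n/200}\rfloor$, and note that $a^2/200<b\ell/9$. Lemma~\ref{le:trap} provides a state $x$ with $P^t(x,\Omega_b)=o(1)$. By Theorem~\ref{th:phase}, any $x'\in\Omega_{48/q}$ has $P^t(x',\Omega_b)=1-o(1)$. These two distributions cannot both be within $1/4$ of $\pi$, so $\tau>t$.
\end{proof}

\end{document}
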